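\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The second conformal eigenvalue in dimension four]{Sharp inequalities for the second positive eigenvalue in the conformal classes of $\CP^2$ and $\Sp^2\times\Sp^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the supremum of the second positive eigenvalue of the Laplacian among metrics of given volume conformal to the Fubini--Study metric of $\CP^2$, or to the Einstein product metric of $\Sp^2\times\Sp^2$. In both cases the supremum is not attained, and it equals the value given by the disjoint union of the Einstein manifold and a round $4$-sphere. The upper bound extends to Schr\"odinger operators. We also describe the limits of maximizing sequences.
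\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Since the work of Hersch \cite{H}, much attention has been paid to the question of how large an eigenvalue of the Laplacian can be when the volume and the conformal class of the metric are prescribed. For the first positive eigenvalue the answer is known on many manifolds. For the next one, exact values are scarce, especially in dimensions greater than two. In this paper we solve the problem for the two non-spherical compact simply connected symmetric Einstein manifolds of dimension four.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, and let
$$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$$
be the eigenvalues of $-\Delta_g$, repeated according to multiplicity. The \emph{conformal eigenvalues} of a conformal class $[g_0]$ are the numbers
$$\Lambda_k(M,[g_0])=\sup_{g\in[g_0]}\lambda_k(g)\Vol(g)^{2/n},$$
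where $g$ runs over smooth metrics. They are finite by a theorem of Korevaar \cite{Ko}. The conformal volume $V_c$ of Li and Yau \cite{LY} bounds $\Lambda_1$. Using it, El Soufi and Ilias \cite{EI1} showed that $\Lambda_1$ is attained by $g_0$ whenever $(M,g_0)$ can be minimally and isometrically immersed in a sphere by its first eigenfunctions.

Colbois and El Soufi \cite[Theorem B]{CE} proved, by attaching a round sphere to $M$, that every conformal class satisfies
\begin{equation}\label{gap}
\Lambda_{k+1}(M,[g_0])^{n/2}\ge\Lambda_k(M,[g_0])^{n/2}+n^{n/2}|\Sp^n|.
\end{equation}
This raises the problem of deciding when equality holds. For $k=1$, equality is known on $\Sp^2$ (Nadirashvili \cite{N}, see also \cite{Pe}), on $\R P^2$ (Nadirashvili and Penskoi \cite{NP}), and in the standard conformal class of $\Sp^n$ (Kim \cite{Ki1}, confirming a conjecture of \cite{GNP}). It was recently obtained for the equilateral torus by Pigazzini \cite{Pi}, and for the tori of modulus $|\tau|=1$ by Kang \cite{Ka}. On $\Sp^2$ and $\R P^2$ it holds for all $k$ (see \cite{KNPP,K}). The case of $\R P^n$ is studied in \cite{Ki2}.

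All these manifolds are locally conformally flat. For $\CP^2$ and $\Sp^2\times\Sp^2$, the best upper bound we know of in the literature is the general inequality
\begin{equation}\label{EG}
\Lambda_2(M,[g_0])^{n/2}\le 2\,n^{n/2}\,V_c(M,[g_0])
\end{equation}
of Eddaoudi and Girouard \cite{EG} (see Karpukhin and Stern \cite{KS} for surfaces). It charges for a second copy of $M$, whereas \eqref{gap} only provides a sphere. We show that in both cases it is the lower bound that is sharp.

In the sequel $(M,g_0)$ is either $\CP^2$ with the Fubini--Study metric or the product of two equal round $2$-spheres, scaled so that $\lambda_1(g_0)=4$. Its volume $V$ is $9\pi^2/2$ in the first case and $4\pi^2$ in the second. We write
$$\omega=|\Sp^4|=\frac{8\pi^2}{3}.$$

\begin{theorem}\label{main}
Every smooth metric $g$ conformal to $g_0$ satisfies
\begin{equation}\label{mainineq}
\lambda_2(g)^2\Vol(g)<16\,(V+\omega),
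\end{equation}
and the constant is optimal. Thus equality holds in \eqref{gap} for $k=1$, the values are
$$\Lambda_2(\CP^2,[g_0])=\pi\sqrt{\frac{344}{3}},\qquad
\Lambda_2(\Sp^2\times\Sp^2,[g_0])=\pi\sqrt{\frac{320}{3}},$$
and neither supremum is attained.
\end{theorem}

\begin{example}\upshape
For a metric conformal to the Fubini--Study metric of holomorphic curvature $4$ and of the same volume, Theorem \ref{main} gives the optimal bound $\lambda_2<\sqrt{688/3}\approx15.14$, while \eqref{EG} gives $12\sqrt2\approx16.97$. For the product of two unit spheres the corresponding numbers are $\sqrt{20/3}\approx2.58$ and $2\sqrt2\approx2.83$.
\end{example}

As for the first positive eigenvalue (see \cite{EI2}), the estimate remains valid in the presence of a potential. We number the eigenvalues of a Schr\"odinger operator from $\lambda_0$ on.

\begin{theorem}\label{schr}
For every smooth metric $g$ conformal to $g_0$ and every continuous function $W$ on $M$,
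$$\lambda_2(-\Delta_g+W)<4\left(\frac{V+\omega}{\Vol(g)}\right)^{1/2}+\frac1{\Vol(g)}\int_MW\,dv_g .$$
\end{theorem}

Our last result shows that the volume of any nearly optimal metric is distributed as in the construction behind \eqref{gap}.

\begin{theorem}\label{seq}
Let $g_j=\rho_j^2g_0$ be smooth metrics with $\Vol(g_j)=V+\omega$ and $\lambda_2(g_j)\to4$. After passing to a subsequence, there is a point $x\in M$ such that $\rho_j^2\to1$ in $L^2_{\rm loc}(M\setminus\{x\})$ and
$$dv_{g_j}\rightharpoonup dv_{g_0}+\omega\,\delta_x$$
weakly as measures.
\end{theorem}

\begin{remark}\upshape
\begin{itemize}
\item The test functions come from the folding method of Nadirashvili \cite{N}, as developed in \cite{GNP,Pe,KS,EG}. Bounding a folded map by the maximum of two conformal factors, and estimating this maximum by truncation at a fixed level, is the strategy used on tori in \cite{Ka,Pi}; the truncation is due to Pigazzini.
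\item What is new here is the sharp truncated volume inequality in dimension four (Proposition \ref{trunc}). We majorize the truncated conformal factor by a function that is convex of higher order. For such functions the worst direction of a M\"obius transformation can be identified (Lemma \ref{direction}), and a single parameter remains. Comparisons of this type are classical in one variable; see \cite{KN}.
\item Our results concern these two conformal classes and the second positive eigenvalue. We do not decide the equality case of \eqref{gap} in general.
\end{itemize}
\end{remark}

\section{Proof of results}

Both manifolds have a standard isometric embedding $F:(M,g_0)\to\Sp^N$ by first eigenfunctions. For $\CP^2$ we have $N=7$ and
$$F([z])=\sqrt{\tfrac32}\,\bigl(zz^*-\tfrac13I\bigr),\qquad z\in\C^3,\ |z|=1,$$
with values in the traceless Hermitian matrices, endowed with the scalar product $\operatorname{tr}(AB)$. For $\Sp^2\times\Sp^2$ we have $N=5$ and $F(x,x')=(x,x')/\sqrt2$, where $x,x'$ are unit vectors of $\R^3$.

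Let $\B$ be the open unit ball of $\R^{N+1}$. The conformal factor of any conformal diffeomorphism of $\Sp^N$ has the form $x\mapsto\sqrt{1-|\xi|^2}/(1-\xi\cdot x)$ for some $\xi\in\B$. We consider its restriction to $M$,
$$\chi_\xi=\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot F}.$$

We begin with the test maps. The construction is that of \cite{KS,EG}, and we follow the presentation of \cite[Section 2.1]{Ka}, which carries over to any dimension. For $q\ne0$, let $R_q$ be the orthogonal reflection in $q^\perp$. The topological input is the following statement.

\begin{lemma}[{\cite[Lemma 4.2]{KS}}]\label{degree}
Let $\Psi:\partial(\overline\B\times\overline\B)\to(\R^{N+1}\times\R^{N+1})\setminus\{0\}$ be continuous. Assume that $\Psi(p,q)=(p,0)$ when $|p|=1$, and that $\Psi(R_qp,-q)=(R_q\oplus R_q)\Psi(p,q)$ when $|q|=1$. Then $\Psi/|\Psi|$ has nonzero degree.
\end{lemma}

\begin{lemma}\label{fold}
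Let $g$ be a metric on $M$, and let $w_0,w_1$ be continuous functions with $\int_Mw_0\,dv_g=1$ and $\int_Mw_1\,dv_g=0$. There exist a Lipschitz map $\Phi:M\to\Sp^N$ and points $\xi,\zeta\in\B$ such that
$$\int_Mw_0\Phi\,dv_g=\int_Mw_1\Phi\,dv_g=0\qquad\text{and}\qquad|d\Phi|_{g_0}^2\le4\max(\chi_\xi^2,\chi_\zeta^2)\ \text{ a.e.}$$
\end{lemma}

\begin{proof}
For $p\in\B$, consider the conformal diffeomorphism
$$T_p(x)=p+(1-|p|^2)\frac{x+p}{|x+p|^2}$$
of $\Sp^N$, and set $T_p\equiv p$ for $|p|=1$. For $0<|q|\le1$, let $C_q$ be the cap $\{x\cdot q/|q|\le1-|q|\}$. Let $S_q:\Sp^N\to C_q$ be the identity on $C_q$ and the conformal reflection in $\partial C_q$ outside $C_q$. Let $S_0$ be the identity of $\Sp^N$. Put
$$\Phi_{p,q}=T_p\circ S_q\circ F,\qquad
\Psi(p,q)=\Bigl(\int_Mw_0\Phi_{p,q}\,dv_g,\ \int_Mw_1\Phi_{p,q}\,dv_g\Bigr).$$

Suppose that $(p_j,q_j)\to(p,q)$. Passing to a subsequence, we may assume that either $q_j=0$ for all $j$, or $q_j/|q_j|$ converges to some unit vector $e$. Then $\Phi_{p_j,q_j}\to\Phi_{p,q}$ pointwise, except possibly where $F=e$ (if $q=0$) or where $S_q\circ F=-p$ (if $|p|=1$). Since $F$ is injective, the exceptional set is finite. Hence $\Psi$ is continuous on $\overline\B\times\overline\B$, by dominated convergence.

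Clearly $\Psi(p,q)=(p,0)$ for $|p|=1$. For $|q|=1$ we have $S_{-q}=R_q\circ S_q$ and $T_{R_qp}\circ R_q=R_q\circ T_p$, so that $\Phi_{R_qp,-q}=R_q\circ\Phi_{p,q}$. By Lemma \ref{degree}, $\Psi$ vanishes at some $(p,q)$, and necessarily $|p|<1$.

The map $\Phi=\Phi_{p,q}$ is Lipschitz. On each of two complementary measurable subsets of $M$, it coincides with $F$ followed by a conformal diffeomorphism of $\Sp^N$. Since $|dF|^2_{g_0}=4$, the function $|d\Phi|_{g_0}^2$ equals $4\chi_\xi^2$ a.e.\ on the first subset and $4\chi_\zeta^2$ a.e.\ on the second, for suitable $\xi,\zeta\in\B$.
\end{proof}

To estimate the maximum of two conformal factors, we truncate at the level
$$c=1-\frac\omega V,$$
which is $11/27$ for $\CP^2$ and $1/3$ for $\Sp^2\times\Sp^2$. The main step of the paper is the following inequality.

\begin{proposition}\label{trunc}
For every $\xi\in\B$,
$$J(\xi):=\int_M(\chi_\xi^4-c)_+\,dv_{g_0}\le\omega,$$
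with equality if and only if $\xi=0$.
\end{proposition}

Its proof requires two lemmas. We denote by $\E$ the mean value over $(M,g_0)$, and we write
$$\beta=|\xi|,\qquad\tau=\sqrt{1-\beta^2}.$$
Let $\mathcal C$ be the cone of functions $\varphi\in C^2(0,\infty)$ such that $\varphi''$ is convex and nonincreasing. It contains $t^{-4}$ and all polynomials of degree at most two, and it is stable under dilations of the variable. Define a probability density $h$ on $[0,\infty)$ by
$$h(y)=\tfrac89\,y\,\mathbf 1_{[0,3/2]}(y)\quad\text{for }\CP^2,\qquad
h(y)=\min(y,2-y)_+\quad\text{for }\Sp^2\times\Sp^2.$$
In both cases,
\begin{equation}\label{density}
h(y)\le\tfrac32(1-c)\,y .
\end{equation}
The next lemma says that, for $\varphi\in\mathcal C$ and fixed $\beta$, the mean of $\varphi(1-\xi\cdot F)$ is largest when $\xi$ points toward $F(M)$.

\begin{lemma}\label{direction}
For every $\varphi\in\mathcal C$ and every $\xi\in\B$,
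$$\E\,\varphi(1-\xi\cdot F)\le\int\varphi(1-\beta+\beta y)\,h(y)\,dy,$$
the integral being taken over the support of $h$.
\end{lemma}

\begin{proof}
Only the values of $\varphi$ on $[1-\beta,1+\beta]$ are involved. By mollification, we may therefore assume that $\varphi$ is smooth near this interval, with $\varphi'''\le0$ and $\varphi^{(4)}\ge0$. We may also assume $\beta>0$.

\smallskip
\noindent(i) \emph{The case of $\CP^2$.} Diagonalizing $\xi$, we get
$$\xi\cdot F=\beta\sum_{i=1}^3a_is_i,\qquad\sum a_i=0,\qquad\sum a_i^2=\tfrac32,$$
where $(s_i)=(|z_i|^2)$ is uniformly distributed on the standard $2$-simplex. The $a_i$ are the roots of
$$P_e(t)=t^3-\tfrac34t-e,\qquad e=a_1a_2a_3 .$$
As these roots are real, $e\le1/4$. The roots of $P_{1/4}$ are $(b_1,b_2,b_3)=(1,-\frac12,-\frac12)$.

Let $G$ satisfy $G''(t)=\varphi(1-\beta t)$ on $[-1,1]$, so that $G^{(5)}\ge0$. The Hermite--Genocchi formula expresses the mean as a divided difference:
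$$\E\,\varphi(1-\xi\cdot F)=2\,G[a_1,a_2,a_3].$$
We claim that
$$G[b_1,b_2,b_3]-G[a_1,a_2,a_3]=\bigl(\tfrac14-e\bigr)\,G[a_1,a_2,a_3,b_1,b_2,b_3].$$
If $G$ is a polynomial, this follows from the representation $G[a_1,a_2,a_3]=\frac1{2\pi i}\oint G/P_e$, its analogue for six nodes, and the identity
$$\frac1{P_{1/4}}-\frac1{P_e}=\frac{1/4-e}{P_e\,P_{1/4}}.$$
The general case follows by approximation in $C^5$.

A divided difference on six nodes is a value of $G^{(5)}/120$, hence is nonnegative. So the mean is largest when $(a_i)=(b_i)$. In that case $1-\xi\cdot F=1-\beta+\beta y$ with $y=\frac32(1-s_1)$, and $y$ has density $h$.

\smallskip
\noindent(ii) \emph{The case of $\Sp^2\times\Sp^2$.} By Archimedes' theorem, $\xi\cdot F$ has the law of $\alpha U+\alpha'U'$. Here $U,U'$ are independent and uniform on $[-1,1]$, $\alpha\ge\alpha'\ge0$, and $\alpha^2+\alpha'^2=\beta^2/2$. By continuity we may assume $\alpha'>0$. Put
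$$u=\alpha+\alpha',\qquad v=\alpha-\alpha',\qquad\psi(t)=\varphi(1-t),$$
so that $u^2+v^2=\beta^2$. If $G''=\psi$, two integrations give
$$\E\,\varphi(1-\xi\cdot F)=\frac{G(u)+G(-u)-G(v)-G(-v)}{u^2-v^2}=\frac1{u^2-v^2}\int_{v^2}^{u^2}A(s)\,ds,$$
where $A(s)=\int_0^1\psi_e(t\sqrt s)\,dt$ and $\psi_e$ is the even part of $\psi$.

By Taylor's formula,
$$\psi_e(\sqrt s)=\psi_e(0)+\tfrac12\psi_e''(0)\,s+\tfrac16\int_0^\beta(\sqrt s-r)_+^3\,\psi_e^{(4)}(r)\,dr .$$
Each function $s\mapsto(\sqrt s-r)_+^3$ is convex, since its derivative $\frac32(\sqrt s-r)_+^2/\sqrt s$ is nondecreasing. As $\psi_e^{(4)}\ge0$, it follows that $A$ is convex on $[0,\beta^2]$.

The intervals $[v^2,u^2]$ all have midpoint $\beta^2/2$. The average of a convex function over concentric intervals increases with their length, so the mean is largest when $v=0$. In that case $1-\xi\cdot F$ has the law of $1-\beta+\beta y$ with $y=1-(U+U')/2$, and $y$ has density $h$.
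\end{proof}

Applying Lemma \ref{direction} to $\pm t$ and $\pm t^2$, we find
\begin{equation}\label{moments}
\E(\xi\cdot F)=0,\qquad\E(\xi\cdot F)^2=\sigma\beta^2,
\end{equation}
with $\sigma=1/8$ for $\CP^2$ and $\sigma=1/6$ for $\Sp^2\times\Sp^2$. Applying it to $\tau^4t^{-4}$ and integrating, we obtain respectively
$$\E\chi_\xi^4\le\frac{(1+\beta)^2(1-\beta/2)}{(1+\beta/2)^3}=1-\frac{6+5\beta}{(2+\beta)^3}\,\beta^2
\qquad\text{and}\qquad\E\chi_\xi^4\le1-\frac{\beta^2}3 .$$
The function $(6+5\beta)/(2+\beta)^3$ decreases on $[0,1]$ to $11/27$. Therefore, in both cases,
\begin{equation}\label{volume}
\E\chi_\xi^4\le1-c\,\beta^2 .
\end{equation}

The truncated function $(t^{-4}-c)_+$ does not belong to $\mathcal C$. The following lemma provides a close majorant that does.

\begin{lemma}\label{majorant}
The function
$$\varphi(t)=\begin{cases}t^{-4}-\frac7{15},&0<t\le1,\\[2pt]\frac{25}3\left(\frac75-t\right)_+^3,&t\ge1,\end{cases}$$
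belongs to $\mathcal C$ and satisfies $\varphi(t)\ge(t^{-4}-\frac7{15})_+$. Moreover, for $0<z\le1$,
\begin{equation}\label{integral}
\int_z^\infty(t-z)\,\varphi(t)\,dt=\frac1{6z^2}-\frac{1267}{1875}+\frac{56}{75}\,z-\frac7{30}\,z^2 .
\end{equation}
\end{lemma}

\begin{proof}
At $t=1$, both expressions have value $8/15$, first derivative $-4$ and second derivative $20$. Hence $\varphi$ is of class $C^2$. Its third derivative equals $-120t^{-7}$, $-50$ and $0$ on the intervals $(0,1)$, $(1,\frac75)$ and $(\frac75,\infty)$. It is nonpositive and nondecreasing, so $\varphi\in\mathcal C$.

Clearly $\varphi\ge0$. The difference $D=\varphi-t^{-4}+\frac7{15}$ vanishes on $(0,1]$ and is positive on $[\frac75,\infty)$. On $(1,\frac75)$, the function $D'''=120t^{-7}-50$ is first positive and then negative, while $D(1)=D'(1)=D''(1)=0$. It follows successively that each of $D''$, $D'$ and $D$ is positive just to the right of $1$ and changes sign at most once on this interval. Since $D(\frac75)>0$, we get $D\ge0$.

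Finally, the function $m=t^{-4}-\varphi$ equals $7/15$ on $(0,1]$, and
$$\int_0^\infty m\,dt=\frac7{15}+\frac13-\frac4{75}=\frac{56}{75},\qquad
\int_0^\infty t\,m\,dt=\frac7{30}+\frac12-\frac{108}{1875}=\frac{1267}{1875}.$$
Together with $\int_z^\infty(t-z)\,t^{-4}dt=1/(6z^2)$, this gives \eqref{integral}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trunc}]
We have $J(0)=(1-c)V=\omega$. Let $\xi\ne0$ and set $Y=1/\chi_\xi=(1-\xi\cdot F)/\tau$. We must prove that
\begin{equation}\label{goal}
\E\,(Y^{-4}-c)_+<1-c .
\end{equation}

\noindent(i) \emph{Assume $0<\beta\le3/5$,} that is, $4/5\le\tau<1$. Since
$$(Y^{-4}-c)_+=Y^{-4}-c+(c-Y^{-4})_+,$$
inequality \eqref{volume} reduces \eqref{goal} to
\begin{equation}\label{goal2}
\E\,(c-Y^{-4})_+<c\,\beta^2 .
\end{equation}
The tangent line to the convex function $t^{-4}$ at $t=7/5$ gives, for $t\ge1$,
$$t^{-4}\ge\frac{9375}{16807}-\frac{12500}{16807}(t-1)\ge\frac59-\frac34(t-1).$$
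Hence $t^{-4}+K(t-1)^2\ge\frac59-\frac9{64K}$ for every $K>0$. The right-hand side exceeds $c$ if we take $K=1$ for $\CP^2$ and $K=3/4$ for $\Sp^2\times\Sp^2$. With these choices,
$$(c-t^{-4})_+\le K(t-1)^2\qquad\text{for all }t>0,$$
the case $t\le1$ being trivial. By \eqref{moments},
$$\E(Y-1)^2=\frac{\sigma\beta^2+(1-\tau)^2}{\tau^2}=\frac{\beta^2}{\tau^2}\left(\sigma+\frac{1-\tau}{1+\tau}\right)\le\frac{25}{16}\left(\sigma+\frac19\right)\beta^2 .$$
The constant $\frac{25}{16}K(\sigma+\frac19)$ equals $\frac{425}{1152}<\frac{11}{27}$ in the first case and $\frac{125}{384}<\frac13$ in the second. This proves \eqref{goal2}.

\smallskip
\noindent(ii) \emph{Assume $3/5\le\beta<1$.} Put
$$z=\frac{1-\beta}\tau=\sqrt{\frac{1-\beta}{1+\beta}}\in\Bigl(0,\frac12\Bigr],\qquad k=\Bigl(\frac{15c}7\Bigr)^{1/4}.$$
Then $\tau/\beta=2z/(1-z^2)$ and $5/7\le k^4<1$. If $\varphi$ is the function of Lemma \ref{majorant}, we have $(Y^{-4}-c)_+\le k^4\varphi(kY)$.

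We apply Lemma \ref{direction}, then \eqref{density} together with $\varphi\ge0$, and finally substitute $t=k(1-\beta+\beta y)/\tau$. This gives
\begin{align*}
\E\,(Y^{-4}-c)_+&\le\frac32(1-c)\,k^4\int_0^\infty\varphi\Bigl(k\,\frac{1-\beta+\beta y}\tau\Bigr)\,y\,dy\\
&=(1-c)\,\frac{6k^2z^2}{(1-z^2)^2}\int_{kz}^\infty(t-kz)\,\varphi(t)\,dt .
\end{align*}
By \eqref{integral} and $\frac75k^4=3c$, the last expression equals
$$(1-c)\left(1-\frac{z^2\,Q(z)}{(1-z^2)^2}\right),\qquad
Q(z)=\frac{2534}{625}\,k^2-2-\frac{112}{25}\,k^3z+(1+3c)\,z^2 .$$

It remains to check that $Q>0$ on $[0,\frac12]$. On this interval,
$$Q'(z)\le-\frac{112}{25}\cdot\frac57+1+3c\le-\frac{16}5+\frac{20}9<0 .$$
Moreover $k^3\le k^2$, $k^2\ge\sqrt{5/7}>21/25$ and $1+3c\ge2$. Hence
$$Q\Bigl(\frac12\Bigr)\ge\Bigl(\frac{2534}{625}-\frac{56}{25}\Bigr)k^2-\frac32>\frac{1134}{625}\cdot\frac{21}{25}-\frac32>0 .$$
This proves \eqref{goal}.
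\end{proof}

For $\xi,\zeta\in\B$, let $\mu=\max(\chi_\xi^2,\chi_\zeta^2)$. Pointwise on $M$,
$$\mu^2+(c-\mu^2)_+=c+\max\bigl((\chi_\xi^4-c)_+,(\chi_\zeta^4-c)_+\bigr).$$
Integrating, and using $cV=V-\omega$, we obtain
\begin{equation}\label{twocenters}
\int_M\mu^2\,dv_{g_0}+\int_M(c-\mu^2)_+\,dv_{g_0}\le V-\omega+J(\xi)+J(\zeta).
\end{equation}
If $\xi=\zeta=0$, then $\int_M\mu^2dv_{g_0}=V$. Otherwise $J(\xi)+J(\zeta)<2\omega$ by Proposition \ref{trunc}. So in all cases
\begin{equation}\label{strict}
\int_M\mu^2\,dv_{g_0}<V+\omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{schr} and Theorem \ref{main}]
Write $g=\rho^2g_0$. Let $u_0>0$ and $u_1$ be orthogonal eigenfunctions of $-\Delta_g+W$ associated with $\lambda_0$ and $\lambda_1$. Their span has a basis $w_0,w_1$ with $\int_Mw_0\,dv_g=1$ and $\int_Mw_1\,dv_g=0$. Let $\Phi$, $\xi$ and $\zeta$ be given by Lemma \ref{fold}.

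Each component of $\Phi$ is orthogonal to $u_0$ and $u_1$, and so is a trial function for $\lambda_2$. We sum the Rayleigh inequalities over the components, using $|\Phi|=1$ and the relation $|d\Phi|_g^2\,dv_g=|d\Phi|^2_{g_0}\,\rho^2\,dv_{g_0}$, valid in dimension four. This yields
\begin{equation}\label{rayleigh}
\lambda_2(-\Delta_g+W)\Vol(g)\le4\int_M\mu\,\rho^2\,dv_{g_0}+\int_MW\,dv_g .
\end{equation}
Since $\int_M\rho^4dv_{g_0}=\Vol(g)$, the Cauchy--Schwarz inequality and \eqref{strict} give
$$\int_M\mu\,\rho^2\,dv_{g_0}<(V+\omega)^{1/2}\Vol(g)^{1/2}.$$
This proves Theorem \ref{schr}, and \eqref{mainineq} is the case $W=0$.

Conversely, $\Lambda_1(M,[g_0])^2\ge\lambda_1(g_0)^2\,V=16V$. Hence \eqref{gap} gives
$$\Lambda_2(M,[g_0])^2\ge\Lambda_1(M,[g_0])^2+16\,\omega\ge16\,(V+\omega).$$
By \eqref{mainineq}, both inequalities are equalities. The number $16(V+\omega)$ is $344\pi^2/3$ for $\CP^2$ and $320\pi^2/3$ for $\Sp^2\times\Sp^2$.
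\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
Apply the preceding construction to $g_j$ with $W=0$, and denote by $\xi_j$, $\zeta_j$ and $\mu_j$ the resulting objects. By \eqref{rayleigh} and \eqref{strict},
$$\int_M(\rho_j^2-\mu_j)^2\,dv_{g_0}\le2(V+\omega)\Bigl(1-\frac{\lambda_2(g_j)}4\Bigr)\longrightarrow0 .$$
In particular $\int_M\mu_j^2\,dv_{g_0}\to V+\omega$. Then \eqref{twocenters} and Proposition \ref{trunc} force
\begin{equation}\label{limits}
\int_M(c-\mu_j^2)_+\,dv_{g_0}\to0,\qquad J(\xi_j)\to\omega,\qquad J(\zeta_j)\to\omega .
\end{equation}

Pass to a subsequence along which $\xi_j\to\xi$ and $\zeta_j\to\zeta$ in $\overline\B$. If $|\xi|=1$, then $\chi_{\xi_j}\to0$ locally uniformly outside $F^{-1}(\xi)$, a set with at most one point. The same holds for $\zeta$. By the first limit in \eqref{limits}, the points $\xi$ and $\zeta$ cannot both lie on $\partial\B$.

Since $J$ is continuous on $\B$, the other two limits and Proposition \ref{trunc} show that a limit point lying in $\B$ must be $0$. We may thus assume $\zeta=0$. If $\xi=0$, or if $\xi\in\partial\B\setminus F(M)$, then $\mu_j\to1$ uniformly. This contradicts $\int_M\mu_j^2\,dv_{g_0}\to V+\omega$.

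Hence $\xi=F(x)$ for some $x\in M$, and $\mu_j\to1$ locally uniformly on $M\setminus\{x\}$. Comparing total masses, we get
$$\mu_j^2\,dv_{g_0}\rightharpoonup dv_{g_0}+\omega\,\delta_x .$$
Finally, $\rho_j^2-\mu_j\to0$ in $L^2$, and therefore $\rho_j^4-\mu_j^2\to0$ in $L^1$. Both assertions follow.
\end{proof}

\end{document}
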